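\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\newcommand{\W}{{\cal W}}
\newcommand{\A}{{\cal A}}
\newcommand{\Ob}{{\cal O}}
\newcommand{\g}{\mathfrak g}
\newcommand{\tc}{\mathfrak t}
\newcommand{\C}{\mathbb C}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Ad}{{\rm Ad}}

\begin{document}

\title{Exact relation between the light-cone gauge formulations of\\
Yang--Mills theory in 1+1 dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Products of Wilson loops with any finite number of intersections and
self-intersections are evaluated to all orders in the ``causal''
(Wu--Mandelstam--Leibbrandt) formulation of Yang--Mills theory in 1+1
dimensions, for any compact connected gauge group. The series converges to a
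Gaussian integral with one Lie algebra variable for each enclosed region.
In a constant chromoelectric field $g\rho$, where $\rho$ is the Weyl vector,
it reproduces exactly the ``instantaneous'' ('t~Hooft) result. Without the
field it equals the instantaneous result in the presence of an external charge
whose highest weight is continued to $-\rho$. This gives a finite closed
expression for every such loop. On the sphere the series is the zero-instanton
term of the exact expectation value, which proves a conjecture of Nguyen.
\end{abstract}

\section{Introduction}

In the light-cone gauge $A_-=0$, Yang--Mills theory in 1+1 dimensions has no
self-interaction, but its propagator has a double pole which needs a
prescription. The Cauchy principal value (CPV) gives the instantaneous
potential of 't~Hooft \cite{Hoof}. The prescription of Wu, Mandelstam and
Leibbrandt (ML) \cite{WML} is causal and allows a Wick rotation.

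The two choices give different Wilson loops, as was first seen for a
light-like rectangle \cite{BDG}. Bassetto, Colferai and Nardelli \cite{BCN}
then treated the rectangle describing a static $q\bar q$ pair. For a loop of
area $A$ their result, in the form given in their erratum, is
\begin{equation}
\W^{ML}-\W^{CPV}=\frac{1}{48}\,C_AC_F\,g^4A^2+O(g^6).
\label{bcn}
\end{equation}
They concluded that the two formulations cannot be reconciled.

Loops without intersections have since been understood to all orders.
Staudacher and Krauth \cite{SK} summed the ML series for a circle into a
Gaussian matrix integral. Bassetto and Griguolo \cite{BG} identified that
integral with the zero-instanton part of the exact loop on a large sphere, and
circles on a finite sphere were treated in ref.~\cite{GP}. The strongest
results known to us are due to Nguyen \cite{N1,N2}. He proved that the ML
series is invariant under area-preserving diffeomorphisms, and thereby
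evaluated it for every simple closed curve. For such curves on the sphere he
showed that it is the asymptotic series of the exact expectation value. He left
the same statement for general closed curves as a conjecture \cite{N1}.

Intersecting loops cannot be deformed into circles. Their exact values are
known \cite{Dri,Wit,Levy}, and their zero-instanton parts have been studied
through loop equations \cite{GK}, but these methods do not sum the ML diagrams.

In this paper we sum the diagrams for any system of loops forming a finite
graph. We allow a constant background field $g\ell$, with $\ell$ in the Lie
algebra, and call the sum $\W(\ell)$. Our main result is
\begin{equation}
\W^{ML}=\W(0),\qquad \W^{CPV}=\W(\rho),\qquad
\W^{CPV}_\lambda=\W(\lambda+\rho).
\label{summary}
\end{equation}
The first equality is a definition. In the others $\rho$ is half the sum of the
positive roots, and $\W^{CPV}_\lambda$ is the instantaneous result with
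external charges of highest weight $\lambda$ at infinity. The two formulations
therefore differ by a constant classical field, which is the same for all
loops. From eq.~(\ref{summary}) we obtain a closed expression for $\W^{ML}$, the
extension of eq.~(\ref{bcn}) to self-intersecting contours, and Nguyen's
conjecture with an explicit exponentially small error.

Several of our tools are borrowed. The factorization of the propagator into
Cauchy kernels appears in refs.~\cite{GP,N2}. We combine it with Schlesinger's
isomonodromic deformations \cite{Sch}. The Jacobian identity we need is of
Kashiwara--Vergne type \cite{KV}, and its connection with the monodromy of
Fuchsian systems is known \cite{AET}. We derive it directly as a determinant of
periods, with the difference-equation method used for such determinants
\cite{periods}.

Sect.~II contains the definitions and the Feynman rules. The results are derived
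in Sect.~III and discussed in Sect.~IV. Three calculations are placed in the
Appendices.

\section{General Considerations}

The gauge group $G$ is compact and connected, of dimension $d$ and rank $r$. Its
Lie algebra $\g$ has an invariant scalar product $X\cdot Y$ and an orthonormal
basis $e_a=iT^a$. For complex $X$ we write $X^2$ for the bilinear square and
$|X|$ for the Hermitian norm. Weights $\mu$ are regarded as elements of a Cartan
subalgebra $\tc$, so that $e^Y$ has eigenvalues $e^{i\mu\cdot Y}$ for
$Y\in\tc$. The irreducible representation $V_\lambda$ has character
$\chi_\lambda$, dimension $d_\lambda$ and Casimir constant
$C_\lambda=(\lambda+\rho)^2-\rho^2$. The letters $C,c$ denote positive constants.

We set $\A=gA^a_\mu e_a\,dx^\mu$ and define the holonomy $U_\gamma$ by solving
$d\Psi=\Psi\A$ along $\gamma$, starting from $\Psi=1$. Let $\Gamma$ be a finite
connected graph in the plane, whose edges are regular $C^1$ arcs. We consider
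\begin{equation}
\Ob=\prod_j\frac{1}{\dim R_j}\,\Tr_{R_j}U_{\gamma_j},
\label{obs}
\end{equation}
where the $\gamma_j$ are closed paths in $\Gamma$ and the $R_j$ are
finite-dimensional representations. The paths may cross, touch and share edges.
Disjoint loops are included by adding edges to $\Gamma$. The bounded faces
$f=1,\dots,n$ have areas $a_f$, and the plane is oriented by $dx^0\wedge dx^1$.

With $x^\pm=(x^0\pm x^1)/\sqrt2$, the two propagators are \cite{BCN}
$\delta^{ab}$ times
\begin{equation}
D^{CPV}_{++}(x)=-\frac i2|x^-|\,\delta(x^+),\qquad
D^{ML}_{++}(x)=\frac1\pi\,\frac{(x^-)^2}{-x^2+i\epsilon}.
\label{props}
\end{equation}
In the ML case we expand around the classical solution
\begin{equation}
A_+^a=-g\,\ell^a x^-,\qquad F^a_{+-}=g\,\ell^a,\qquad \ell\in\g .
\label{bg}
\end{equation}
The gauge-fixed action is quadratic, so the propagator is unchanged. We give
the $i\epsilon$ its usual meaning: $x^\pm$ is replaced everywhere by
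$x^\pm_\theta=(e^{-i\theta}x^0\pm x^1)/\sqrt2$, and the limit $\theta\to0^+$ is
taken after the integrations. The value $\theta=\pi/2$ gives the Euclidean
theory in holomorphic gauge.

These Feynman rules are a special case of the following ones. Given a finite
positive measure $\sigma$ on $\C$, define
\begin{align}
p_u(z)&=\frac{1}{2\pi i\,(z-u)},\qquad q(z)=\int p_u(z)\,d\sigma(u),\nonumber\\
P(z,w)&=\int p_u(z)\,p_u(w)\,d\sigma(u)=-\frac{q(z)-q(w)}{2\pi i\,(z-w)} .
\label{cauchy}
\end{align}
Let $\A=\A^a(z)e_a\,dz$ obey Wick's theorem, with mean and connected two-point
function
\begin{equation}
\langle\A^a(z)\rangle=i\kappa\,\ell^a q(z),\qquad
\langle\A^a(z)\A^b(w)\rangle_c=\kappa\,\delta^{ab}P(z,w),
\label{rules}
\end{equation}
and put $t_f=\kappa\,\sigma(f)$.

To recover the ML rules for $0<\theta\le\pi/2$, take $z=x^+_\theta$. Then
\[
x^-_\theta=\frac{e^{-i\theta}}{i\sin\theta}\,(\bar z+\eta z),\qquad
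\eta=-e^{i\theta}\cos\theta,\qquad d^2z=\tfrac12\sin\theta\,dx^0dx^1 .
\]
Let $\sigma$ be the Lebesgue measure inside the ellipse
$z=R(\zeta-\bar\eta/\zeta)$, $|\zeta|=1$, with $R$ so large that it encloses
$\Gamma$. Consider the function equal to $\bar z+\eta z$ inside the ellipse and
to $R(1-|\eta|^2)/\zeta$ outside. It is continuous, vanishes at infinity and has
the same $\bar z$ derivative as $2iq$, so it equals $2iq$. With
$\kappa=2ie^{-i\theta}g^2/\sin\theta$, eq.~(\ref{rules}) now reproduces
eqs.~(\ref{props}) and (\ref{bg}), and
\begin{equation}
t_f=ie^{-i\theta}g^2a_f .
\label{tf}
\end{equation}
Thus $t_f=g^2a_f$ in Euclidean space and $t_f\to ig^2a_f$ in Minkowski space.

We place the origin at a vertex of $\Gamma$ and choose a point $u_f$ in each
bounded face. The points are taken with distinct arguments and are numbered
counterclockwise. Let $L_f$ be the loop which follows the segment from $0$
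towards $u_f$, circles $u_f$ counterclockwise and returns. The $L_f$ freely
generate $\pi_1(\C\setminus\{u_1,\dots,u_n\})\cong\pi_1(\Gamma)$. The boundary of
the face $f$ is conjugate to $L_f$, and the outer boundary of $\Gamma$ is
conjugate to $L_1\cdots L_n$. Writing each $\gamma_j$ as a word in the $L_f$ and
replacing $L_f$ by a group element $M_f$ turns eq.~(\ref{obs}) into a function
$\phi(M_1,\dots,M_n)$. This function is holomorphic on $G_\C^n$ and invariant
under simultaneous conjugation.

\section{Wilson Loop Results}

\subsection{Calculation in the CPV Formulation}

The CPV propagator is $i$ times the Euclidean axial-gauge propagator. The
Euclidean series is known to sum to the heat-kernel expectation value
(ref.~\cite{Dri}, and Theorems 1 and 2 of ref.~\cite{N3}). In that expectation
the edge holonomies have the normalized weight
\begin{equation}
{\rm const}\ \prod_{f=1}^nK_{t_f}(U_{\partial f})\prod_e dU_e .
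\label{driver}
\end{equation}
Here $dU$ is the Riemannian volume and $K_t$ is the kernel of
$e^{t\nabla_G^2/2}$. We take eq.~(\ref{driver}), continued to $t_f=ig^2a_f$ in
Minkowski space, as the definition of the CPV formulation for all our contours.

Fix the gauge by setting $U_e=1$ on a spanning tree. The remaining variables
are the holonomies of a free basis of $\pi_1(\Gamma)$. Any two free bases are
related by permutations, inversions and multiplications of one generator by
another. These operations preserve the product Haar measure. The holonomies
$M_f$ of the classes $L_f$ are therefore independent, with densities $K_{t_f}$.

External charges at infinity are described by an extra loop, in the
representation $V_\lambda$, which surrounds all the others \cite{theta}. We
divide by the expectation value of that loop and define
\begin{equation}
\W^{CPV}_\lambda(t)=e^{C_\lambda\sum_ft_f/2}\int\phi(M)\,
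\frac{\chi_\lambda(M_1\cdots M_n)}{d_\lambda}\prod_fK_{t_f}(M_f)\,dM_f .
\label{cpv}
\end{equation}
The ordinary CPV result is the case $\lambda=0$.

The integrals can be done. Let $V^{(f)}$ be the tensor product with one factor
$R_j$ or $\bar R_j$ for each occurrence of $M_f$ or $M_f^{-1}$ in $\gamma_j$. On
$V=V^{(1)}\otimes\cdots\otimes V^{(n)}$ we have
$\phi=\Tr_V[\mathsf S\,M_1\otimes\cdots\otimes M_n]$, where the invariant
operator $\mathsf S$ performs the index contractions. Since
$\int K_t(M)\,M\,dM=e^{-tT^aT^a/2}$ in any representation,
\begin{equation}
\W^{CPV}_\lambda(t)=\frac1{d_\lambda}\Tr_{V\otimes V_\lambda}
\left[\mathsf S\,e^{-t_1H_1}\cdots e^{-t_nH_n}\right],\qquad
H_f=\tfrac12T^a_fT^a_f+T^a_fT^a_\lambda ,
\label{op}
\end{equation}
where $T_f^a$ acts on $V^{(f)}$ and $T^a_\lambda$ on $V_\lambda$. This is an
entire function of the $t_f$.

The operator $2H_f+C_\lambda$ is the Casimir operator of
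$V^{(f)}\otimes V_\lambda$. Every highest weight in this product has the form
$\lambda+\mu$, with $\mu$ a weight of $V^{(f)}$. Hence
\begin{equation}
\prod_\mu\left[\frac{\partial}{\partial t_f}+\frac{\mu^2}{2}
+\mu\cdot(\lambda+\rho)\right]\W^{CPV}_\lambda=0,
\label{ode}
\end{equation}
where the product runs over the distinct weights of $V^{(f)}$.

\subsection{Calculation in the ML Formulation}

According to eqs.~(\ref{cauchy}) and (\ref{rules}), the ML field is the field of
independent Gaussian sources spread over the plane. We prove in Appendix~A that
a source can be moved within its face without changing any order of the series.
The sources in the face $f$ can then be collected at $u_f$, and those outside
$\Gamma$ can be sent to infinity.

To state the result, consider the Fuchsian connection
\begin{equation}
\A_X=\frac1{2\pi i}\sum_{f=1}^n\frac{X_f\,dz}{z-u_f},\qquad X_f\in\g_\C .
\label{fuchs}
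\end{equation}
Let $M_f(X)$ be its holonomy along $L_f$. The connection is flat away from its
poles, so the value of $\Ob$ on it is $F(X)=\phi(M_1(X),\dots,M_n(X))$. The
function $F$ is entire, invariant under simultaneous conjugation and bounded by
$e^{C|X|}$. By Appendix~A the Feynman series converges absolutely, and its sum is
\begin{align}
\W(\ell;t)&=\exp\Big[\sum_ft_f\big(\tfrac12\partial_f^2+i\ell\cdot\partial_f\big)\Big]
F\,\Big|_{X=0}\label{red1}\\
&=\int_{\g^n}F(X_1+it_1\ell,\dots,X_n+it_n\ell)\prod_fN_{t_f}(X_f)\,dX_f .
\label{red2}
\end{align}
Here $\partial_f=\partial/\partial X_f$ and $N_t(X)=(2\pi t)^{-d/2}e^{-X^2/2t}$.
The first line is entire in $t$ and $\ell$, and the second holds for $t_f>0$.

To compare this with eq.~(\ref{cpv}) we need two invariant entire functions on
$\g_\C$,
\begin{equation}
\omega_\ell(X)=\int_G e^{i\,(\Ad_k\ell)\cdot X}\,\frac{dk}{{\rm vol}\,G},\qquad
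J(X)=\prod_{\alpha>0}\frac{\sin(\alpha\cdot X/2)}{\alpha\cdot X/2}\quad(X\in\tc).
\end{equation}
We use the following standard facts \cite{Kir}. In the coordinates $U=e^Y$ the
volume is $J(Y)^2dY$. On invariant functions the Laplacian is
$\nabla_G^2=J^{-1}(\partial_Y^2+\rho^2)J$. Finally, Kirillov's formula states that
\begin{equation}
\chi_\lambda(e^Y)/d_\lambda=\omega_{\lambda+\rho}(Y)/J(Y).
\label{kir}
\end{equation}

Shifting the contours in eq.~(\ref{red2}) and using the invariance of $F$, we get
\begin{equation}
\W(\ell;t)=e^{\ell^2\sum_ft_f/2}\int_{\g^n}F(X)\,\omega_\ell(X_\infty)
\prod_fN_{t_f}(X_f)\,dX_f,\qquad X_\infty=\sum_fX_f .
\label{red3}
\end{equation}
We now show that eq.~(\ref{cpv}) is the same integral, written in terms of the
monodromies instead of the residues. For small $X$ put $M_f(X)=e^{Y_f}$ and
$e^{Y_1}\cdots e^{Y_n}=e^{Y_\infty}$. In Appendix~B we show that
$Y_f=X_f+O(|X|^2)$, that $Y_f$ and $Y_\infty$ are $G_\C$-conjugate to $X_f$ and
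$X_\infty$, and that
\begin{equation}
\det\frac{\partial(Y_1,\dots,Y_n)}{\partial(X_1,\dots,X_n)}
=\frac{J(X_\infty)}{J(X_1)\cdots J(X_n)} .
\label{jac}
\end{equation}
This change of variables is local and complex, so we use it first at small $t$.
Let $t_f=\varepsilon s_f$ with fixed $s_f>0$, and let $\simeq$ denote equality up
to $O(e^{-c/\varepsilon})$ as $\varepsilon\to0^+$.

By the formula for the Laplacian, $e^{t\rho^2/2}N_t(Y)/J(Y)$ solves the heat
equation near the identity and tends to the delta function as $t\to0$. Multiply
it by a cutoff equal to one near the identity. The resulting function solves the
heat equation on $G$ up to a source which is $O(e^{-c/t})$. By Duhamel's formula
it differs from $K_t$ by $O(e^{-c/t})$, uniformly on $G$. Using this and
eq.~(\ref{kir}) in eq.~(\ref{cpv}), with $\ell=\lambda+\rho$, we find
\begin{equation}
\W^{CPV}_\lambda\simeq e^{\ell^2\sum_ft_f/2}\int_{\cal B}\Omega,\qquad
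\Omega=\phi(e^{Y})\,\frac{\omega_\ell(Y_\infty)}{J(Y_\infty)}
\prod_fJ(Y_f)N_{t_f}(Y_f)\,dY_f ,
\end{equation}
where ${\cal B}$ is any sufficiently small fixed ball centred at $0$ in $\g^n$.

The form $\Omega$ is holomorphic and of top degree near the origin of $\g_\C^n$,
hence closed. Deform ${\cal B}$ by $X\mapsto X+y\,(Y(X)-X)$, $0\le y\le1$. Since
$Y(X)-X=O(|X|^2)$, we have ${\rm Re}\sum_fY_f^2/s_f\ge c$ on the surface swept
out by the boundary of ${\cal B}$. Stokes' theorem then gives
$\int_{\cal B}\Omega\simeq\int_{\cal B}Y^*\Omega$.

In the pull-back $Y^*\Omega$ every invariant function of $Y_f$ or $Y_\infty$
becomes the same function of $X_f$ or $X_\infty$. All the factors $J$ cancel
against the Jacobian (\ref{jac}). What remains is the integrand of
eq.~(\ref{red3}), whose integral outside ${\cal B}$ is exponentially small.
Therefore $\W^{CPV}_\lambda\simeq\W(\lambda+\rho;t)$.

Both sides are entire in $\varepsilon$, and all Taylor coefficients of their
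difference vanish. They are thus equal for all positive $t_f$, and by
analyticity for all complex $t_f$:
\begin{equation}
\boxed{\ \W(\lambda+\rho;t)=\W^{CPV}_\lambda(t)\quad
\text{for every highest weight }\lambda .\ }
\label{main}
\end{equation}

By eq.~(\ref{red1}), each Taylor coefficient of $\W$ in $t$ is an invariant
polynomial in $\ell$. Such a polynomial is determined by its values at the
points $\lambda+\rho$, because the highest weights are the lattice points of a
cone with non-empty interior in $\tc$. So eq.~(\ref{main}) determines the whole
function $\W(\ell;t)$. In particular this function does not depend on $\theta$
or on the shapes of the faces. The Minkowski limit exists and is obtained by
setting $t_f=ig^2a_f$, also for contours with light-like sides.

Equation~(\ref{main}) has the following consequences.
\begin{enumerate}
\item For $\lambda=0$, the ML series in the field $F_{+-}=g\rho$ equals the CPV
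result for every observable (\ref{obs}). For the rectangle of ref.~\cite{BCN} it
is $\exp(-\frac i2g^2C_FA)$, so the linear $q\bar q$ potential with string
tension $g^2C_F/2$ is obtained with the causal propagator.

\item The ML result without background has a finite closed form. The partial
trace $\Tr_V[\mathsf S\,H_1^{k_1}\cdots H_n^{k_n}]$ is a Casimir operator built
from the $T^a_\lambda$, and its eigenvalue is a polynomial in $\lambda$. Let
$h_{k_1\dots k_n}$ be the value of this polynomial at $\lambda=-\rho$. Put
$m_f(x)=\prod_\mu(x-\mu^2/2)$, over the distinct weights of $V^{(f)}$. Let
$\sum_kE_{f,k}(t)\,x^k$ be the remainder of $e^{-tx}$ on division by $m_f(x)$.
Then
\begin{equation}
\W^{ML}=\sum_{0\le k_f<\deg m_f}h_{k_1\dots k_n}\,
E_{1,k_1}(t_1)\cdots E_{n,k_n}(t_n).
\label{closed}
\end{equation}
Indeed eq.~(\ref{ode}) is a polynomial identity in $\lambda+\rho$ at each order
in $t$, so it holds for $\W(\ell;t)$ at $\ell=0$. There it reads
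$m_f(-\partial/\partial t_f)\W^{ML}=0$. The right-hand side of
eq.~(\ref{closed}) solves the same equations, and by eq.~(\ref{op}) it has the
same initial data. Every ML loop is therefore a finite sum of polynomials in
the areas times phases $\exp(-\frac i2g^2\sum_f\mu_f^2a_f)$, with $\mu_f$ a
weight of $V^{(f)}$.

\item Let $G$ be simple, and consider one loop in an irreducible representation
$R$, with winding number $\nu_f$ around the face $f$. The quadratic part of $F$
is $-(C_R/2d)(\sum_f\nu_fX_f)^2$. Terms of eq.~(\ref{red1}) linear in $\ell$
vanish by invariance. The first $\ell$-dependent term is therefore
$(C_R\ell^2/2d)(\sum_f\nu_ft_f)^2$. The Freudenthal--de~Vries formula
$\rho^2=d\,C_A/24$ gives
\begin{equation}
\W^{ML}-\W^{CPV}=\frac{1}{48}\,C_AC_R\,g^4\Big(\sum_f\nu_fa_f\Big)^2+O(g^6).
\label{g4}
\end{equation}
Thus eq.~(\ref{bcn}) holds for self-intersecting contours, with $A$ the signed
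area.

\item For the figure eight in the fundamental representation of $U(N)$, with
$\Tr\,T^aT^b=\delta^{ab}$, we obtain in Appendix~C
\begin{equation}
\W^{ML}_8=\frac1N\,e^{-(t_1+t_2)/2}\sum_{k=0}^{N-1}{\sf L}_k(t_1)\,{\sf L}_k(t_2),
\label{eight}
\end{equation}
where the ${\sf L}_k$ are Laguerre polynomials. The CPV value is
$e^{-N(t_1+t_2)/2}$.
\end{enumerate}

Equation~(\ref{g4}) agrees with the diagrammatic calculation of
ref.~\cite{BCN}. As a check at all orders, take a simple loop in the fundamental
representation of $SU(2)$, with $\Tr\,T^aT^b=\delta^{ab}/2$. Then
$F=\cos(|X|/2)$, the integral (\ref{red3}) is elementary, and
\[
\W(\ell;t)=e^{-t/8}\left[\cosh\frac{t|\ell|}{2}
-\frac{1}{2|\ell|}\sinh\frac{t|\ell|}{2}\right].
\]
At $\ell=0$ this is $e^{-t/8}(1-t/4)$, the result of ref.~\cite{SK}. At
$|\ell|=|\rho|=1/2$ it is $e^{-3t/8}=e^{-tC_F/2}$.

\subsection{Calculation on the Sphere}

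Let $\sigma$ be any smooth area form on the sphere, with total area $S$. We use
a stereographic coordinate in which infinity lies inside a face, labelled $0$.
We set $\kappa=g^2$, $t_f=g^2\sigma(f)$ and $\tau=g^2S$. The holomorphic-gauge
propagator is \cite{GP,N2}
\begin{equation}
\langle\A^a(z)\A^b(w)\rangle=g^2\delta^{ab}\left[P(z,w)-q(z)q(w)/S\right].
\label{sph}
\end{equation}
It is obtained from eq.~(\ref{rules}) by giving $\ell$ a centred Gaussian
distribution on $\g$ with covariance $\delta^{ab}/\tau$. The bound (\ref{bound})
allows us to average the series term by term. For $m\in\tc$ define
\[
I_m[h]=\int_\tc\Delta(\ell)^2\,e^{-\tau\ell^2/2+im\cdot\ell}\,h(\ell)\,d\ell,
\qquad\Delta(\ell)=\prod_{\alpha>0}\alpha\cdot\ell .
\]
Weyl's integration formula then gives the sum of all diagrams as
\begin{equation}
\W^{ML}_{S^2}=I_0[\W]\big/I_0[1].
\label{zero}
\end{equation}

In the exact theory the weight (\ref{driver}) has the extra factor
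$K_{t_0}(M_1\cdots M_n)$ \cite{Wit}. We expand this factor in characters and use
eqs.~(\ref{cpv}) and (\ref{main}):
\[
\W^{\rm exact}_{S^2}=\frac{\sum_\lambda d_\lambda^2\,e^{-\tau C_\lambda/2}\,
\W(\lambda+\rho;t)}{\sum_\lambda d_\lambda^2\,e^{-\tau C_\lambda/2}} .
\]
Now $d_\lambda=\Delta(\lambda+\rho)/\Delta(\rho)$. As functions of
$\ell=\lambda+\rho$ the summands are Weyl invariant and vanish on the walls of
the Weyl chambers. Both sums can therefore be extended to the whole weight
lattice shifted by $\rho$. Poisson summation, used for simple loops in
ref.~\cite{BG}, gives
\begin{equation}
\W^{\rm exact}_{S^2}=\frac{\sum_me^{-im\cdot\rho}\,I_m[\W]}
{\sum_me^{-im\cdot\rho}\,I_m[1]},
\label{inst}
\end{equation}
where $m$ runs over the instanton charges, {\it i.e.} the $m\in\tc$ with
$e^m=1$. By eq.~(\ref{zero}), the ML series is exactly the zero-instanton part
of this expression.

It remains to bound the other terms. For $g\le1$ and complex $\ell$,
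eq.~(\ref{red2}) gives $|\W(\ell;t)|\le Ce^{Cg^2|\ell|}$. Shifting
$\ell\to\ell+im/\tau$ and rescaling $\ell$ by $\sqrt\tau$, we find
\[
\big|I_m[\W]\big|/I_0[1]\le C\,(1+|m|/g)^{d-r}\,e^{C|m|-m^2/2\tau},
\]
and the same bound for $I_m[1]$. If $m_0$ is the shortest non-zero charge, then
\begin{equation}
\W^{\rm exact}_{S^2}=\W^{ML}_{S^2}+O\!\left(g^{\,r-d}\,e^{-m_0^2/(2g^2S)}\right),
\qquad g\to0 .
\label{conj}
\end{equation}
The exponent is the action of the lightest instanton. For $U(N)$ with
$\Tr\,T^aT^b=\delta^{ab}$ it is $2\pi^2/g^2S$.

The conjecture of ref.~\cite{N1} states that the holomorphic-gauge series is the
asymptotic expansion of $\W^{\rm exact}_{S^2}$ for general closed curves.
Equation~(\ref{conj}) proves it for connected $G$ and all curves forming a finite
graph, and extends it to products of loops.

\section{Discussion}

The instantaneous and causal formulations are the points $\ell=\rho$ and $\ell=0$
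of one family, in which $g\ell$ is a constant chromoelectric field. The sectors
of the instantaneous theory lie at the quantized values $\ell=\lambda+\rho$. For
a non-Abelian group $\ell=0$ is not among these values, and this accounts for the
term in $C_A$ found in ref.~\cite{BCN}. Its coefficient $C_A/48$ is $\rho^2/2d$.
For an Abelian group $\rho=0$ and the two formulations agree.

The same family accounts for the polynomial factors in ML loops. By
eq.~(\ref{ode}) the string tensions in a face are $g^2(\mu^2/2+\mu\cdot\ell)$.
At $\ell=0$ the tensions of all weights of the same length coincide, and the
corresponding exponentials degenerate into a polynomial times one exponential.

It also extends the instanton picture of ref.~\cite{BG} to intersecting loops.
When the sphere becomes large, the exact sum is dominated by its smallest allowed
field, $\ell=\rho$. The zero-instanton integral (\ref{zero}) concentrates instead
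at $\ell=0$. In this limit the whole effect of the instantons is to produce the
field $g\rho$.

Our results concern the pure gauge theory in exactly two dimensions, on the plane
and on the sphere. They do not address the limit $D\to2$ of the
higher-dimensional theory, where self-energy diagrams survive \cite{BDG}. They
suggest that Wu's equations for dynamical quarks should give 't~Hooft's spectrum
once the field $g\rho$ is included, but we have not proved this.

\appendix
\numberwithin{equation}{section}
\section{}

We prove eq.~(\ref{red1}) for a finite measure $\sigma$ with bounded density.

\medskip\noindent{\it Convergence.}
Let $\|\cdot\|$ denote the $L^1$ norm with respect to arc length, on $\Gamma$ or
on $\Gamma\times\Gamma$. Since
$\int d\sigma(u)/(|z-u||w-u|)\le C(1+|\ln|z-w||)$, and the logarithm is
integrable on $\Gamma\times\Gamma$,
\begin{equation}
\int\|p_u\|^2\,d\sigma(u)<\infty .
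\label{l2}
\end{equation}
Hence $\|P\|$ and $\|q\|$ are finite.

Parametrize all the loops, one after the other, by a single variable, and
consider the diagrams with $k$ propagators and $j$ background insertions. Their
colour factors are bounded by $C^{k+j}|\ell|^j$. Each integration variable occurs
in exactly one factor $P$ or $q$. After taking absolute values, the ordered
integrals of all these diagrams add up to the unordered integral divided by
$2^kk!\,j!$. The sum of the absolute values of all diagrams is therefore at most
\begin{equation}
\exp\big[C|\kappa|\,(\|P\|+|\ell|\,\|q\|)\big].
\label{bound}
\end{equation}
The same estimate shows that each order in $\kappa$ is a continuous function of
$P$ and $q$ in these norms.

\medskip\noindent{\it Point sources.}
Consider first $\sigma=\sum_jb_j\delta_{v_j}$, with finitely many distinct points
$v_j\notin\Gamma$. Let $F(X;v)$ be the value of $\Ob$ on
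$\A=\sum_jX_j\,p_{v_j}dz$. The rules (\ref{rules}) give the series
$\langle F\rangle$, where
\[
\langle h\rangle=\exp\Big[\kappa\sum_jb_j\big(\tfrac12\partial_j^2
+i\ell\cdot\partial_j\big)\Big]h\,\Big|_{X=0}.
\]
This average satisfies
\begin{equation}
\langle X_k^a\,h\rangle=\kappa b_k\langle{\cal D}^a_kh\rangle,\qquad
{\cal D}^a_k=\partial_k^a+i\ell^a .
\label{wick}
\end{equation}
The operators ${\cal D}^a_k$ all commute with one another.

The observable is invariant under $\delta\A=d\xi+[\A,\xi]$ for any
$\g_\C$-valued $\xi$ which is smooth near $\Gamma$. Choose $\xi=X_jp_{v_j}$. Then
$d\xi=-\partial\A/\partial v_j$, and partial fractions give
\[
[\A,\xi]=\sum_{k\ne j}\frac{[X_k,X_j]}{2\pi i\,(v_k-v_j)}\,(p_{v_k}-p_{v_j})\,dz .
\]
Write $[e_a,e_b]=c^{abc}e_c$, with $c^{abc}$ totally antisymmetric. Gauge
invariance becomes
\begin{equation}
\frac{\partial F}{\partial v_j}=\sum_{k\ne j}
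\frac{c^{abc}X_k^aX_j^b}{2\pi i\,(v_k-v_j)}\,(\partial_k^c-\partial_j^c)F,
\end{equation}
which is Schlesinger's equation. We have
$\partial_k-\partial_j={\cal D}_k-{\cal D}_j$. By eq.~(\ref{wick}), the average
of each term on the right is proportional to
\begin{equation}
c^{abc}\,\big\langle{\cal D}^a_k{\cal D}^b_j({\cal D}^c_k-{\cal D}^c_j)F\big\rangle=0 .
\end{equation}
It vanishes because the first product is symmetric in $a,c$ and the second in
$b,c$.

Each order of $\langle F\rangle$ is holomorphic in the $v_j\notin\Gamma$, also
where some of them coincide, and its derivatives vanish. It is therefore constant
as long as each $v_j$ stays in its face. We move all the points of the face $f$
to $u_f$. We send those of the unbounded face to infinity, where $p_v\to0$
uniformly on $\Gamma$. The measure becomes $\sum_f\sigma(f)\delta_{u_f}$, and the
series becomes eq.~(\ref{red1}).

\medskip\noindent{\it Continuous sources.}
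The map $u\mapsto p_u\in L^1(\Gamma)$ is continuous off $\Gamma$, and $\Gamma$ has
zero area. By eq.~(\ref{l2}), restricting $\sigma$ to a large enough compact
subset of $\C\setminus\Gamma$ changes $P$ and $q$ arbitrarily little in norm. On
that subset the integrals (\ref{cauchy}) are limits in norm of Riemann sums. So
there is a sequence of measures made of point sources for which $P$, $q$ and the
masses of the faces converge to those of $\sigma$. By continuity,
eq.~(\ref{red1}) holds for $\sigma$ at each order, and by eq.~(\ref{bound}) it
holds for the sum.

\section{}

We establish the properties of the map $X\mapsto Y$ used in Sect.~III. Let
$d\Psi=\Psi\A_X$ with $\Psi(0)=1$. For small $X$ the poles are non-resonant, so
along $L_f$ the solution has the Frobenius form
\begin{equation}
\Psi(z)=Q_f(0)^{-1}\,(1-z/u_f)^{X_f/2\pi i}\,Q_f(z).
\label{frob}
\end{equation}
The function $Q_f$ takes values in $G_\C$ and is holomorphic in $X$ and in $z$
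near the segment $[0,u_f]$. It equals $1$ at $z=u_f$ and at $X=0$. Hence
$Y_f=\Ad_{Q_f(0)^{-1}}X_f=X_f+O(|X|^2)$. The Frobenius form at infinity shows in
the same way that $Y_\infty$ is conjugate to $X_\infty$.

The variation of a holonomy is
$\delta M_f\,M_f^{-1}=\int_{L_f}\Ad_\Psi\,\delta\A_X$. Put $\Phi=\Ad_\Psi$,
$B_k={\rm ad}\,X_k/2\pi i$ and $B=\sum_kB_k$. The $B_k$ are traceless and
$\Phi'=\Phi\sum_kB_k/(z-u_k)$. For integer $s\ge0$ define the matrix $\Pi(s)$ with
$d\times d$ blocks
\begin{equation}
\Pi_{fk}(s)=\frac1{2\pi i}\int_{L_f}z^s\,\Phi(z)\,\frac{dz}{z-u_k}.
\end{equation}
Then $\delta M_fM_f^{-1}=\sum_k\Pi_{fk}(0)\,\delta X_k$. The exponential map has
Jacobian $J^2$, so eq.~(\ref{jac}) is equivalent to
\begin{equation}
\det\Pi(0)=J(X_\infty)\prod_fJ(X_f).
\label{det}
\end{equation}
We compute this determinant from a recursion in $s$ and its behaviour at large $s$.

\medskip\noindent{\it Recursion.}
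The function $z^{s+1}\Phi$ vanishes at both ends of $L_f$. Integrating its
derivative gives
\[
\frac{s+1}{2\pi i}\int_{L_f}z^s\Phi\,dz=-\sum_l\Pi_{fl}(s+1)B_l .
\]
Together with $z/(z-u_k)=1+u_k/(z-u_k)$ this implies
\[
\Pi_{fk}(s+1)+\frac1{s+1}\sum_l\Pi_{fl}(s+1)B_l=u_k\,\Pi_{fk}(s).
\]
By Sylvester's identity, the block matrix $\delta_{lk}+B_l/m$ has determinant
$\det(1+B/m)$. Hence
\begin{equation}
\det\Pi(0)=\det\big[u_f^{-s}\,\Pi_{fk}(s)\big]\ \prod_{m=1}^s\det(1+B/m).
\label{rec}
\end{equation}
Euler's formula gives $s^{-B}\prod_{m\le s}(1+B/m)\to\Gamma(1+B)^{-1}$, where
$\Gamma(\cdot)$ is the Gamma function. Since $\det s^B=1$, the product in
eq.~(\ref{rec}) tends to $1/\det\Gamma(1+B)$.

\medskip\noindent{\it Large $s$.}
Take $X$ so small that all the $B_k$ have operator norm at most $1/4$. Insert
eq.~(\ref{frob}) and put $z=u_fx$. The function
$u_f\Ad_{Q_f(u_fx)}/(u_fx-u_k)$ equals $\delta_{fk}/(x-1)$ plus a function
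holomorphic near $[0,1]$.

For the holomorphic part the contour can be collapsed onto $[0,1]$. Its
contribution to $u_f^{-s}\Pi_{fk}(s)$ is bounded by
$C\int_0^1x^s(1-x)^{-1/4}dx=O(s^{-3/4})$. The pole gives the Beta integral
\[
\frac1{2\pi i}\oint x^s(1-x)^{b}\,\frac{dx}{x-1}
=\frac{e^{2\pi ib}-1}{2\pi i}\,\frac{\Gamma(b)\,s!}{\Gamma(s+1+b)}
=\frac{e^{i\pi b}}{\Gamma(1-b)}\,\frac{s!}{\Gamma(s+1+b)} .
\]
This is an identity between entire functions of $b$, so it holds for $b=B_f$.

Now multiply the $f$-th block row on the left by $s^{B_f}\Ad_{Q_f(0)}$. This
matrix has determinant one and norm $O(s^{1/4})$. The holomorphic parts become
$O(s^{-1/2})$, and the whole matrix tends to
$\delta_{fk}\,e^{i\pi B_f}\Gamma(1-B_f)^{-1}$. Equation~(\ref{rec}) therefore gives
\begin{equation}
\det\Pi(0)=\frac{1}{\det\Gamma(1+B)\ \prod_f\det\Gamma(1-B_f)} .
\end{equation}

For $X\in\tc$ the eigenvalues of ${\rm ad}\,X/2\pi i$ are $0$ and
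$\pm\alpha\cdot X/2\pi$. From $\Gamma(1+b)\Gamma(1-b)=\pi b/\sin\pi b$ we get
$1/\det\Gamma(1\pm{\rm ad}\,X/2\pi i)=J(X)$. By invariance and analyticity this
holds for all small $X\in\g_\C$, which proves eq.~(\ref{det}).

\section{}

We derive eq.~(\ref{eight}). The method is the Makeenko--Migdal equation
\cite{MM}, which was applied to intersecting loops in the zero-instanton sector
in ref.~\cite{GK}. Equation~(\ref{main}) makes it applicable to the ML diagrams.

For the figure eight $\phi=\Tr(M_1M_2^{-1})/N$. Let ${\sf E}_{ij}$ be the
generators of $\mathfrak{gl}_N$ on $V_\lambda$. As matrices with operator entries,
\[
(H_1)_{ij}=\tfrac N2\delta_{ij}+{\sf E}_{ji},\qquad
(H_2)_{ij}=\tfrac N2\delta_{ij}-{\sf E}_{ij}.
\]
Put ${\sf A}=e^{-t_1H_1}$ and ${\sf B}=e^{-t_2H_2}$. With summation over repeated
indices, eq.~(\ref{op}) says that $N\W_8$ is the eigenvalue of
${\sf A}_{ij}{\sf B}_{ij}$. The entry ${\sf A}_{kj}$ transforms like
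${\sf E}_{jk}$, so that
$[{\sf E}_{ki},{\sf A}_{kj}]=\delta_{ij}{\sf A}_{kk}-N{\sf A}_{ij}$. Hence
\[
(\partial_{t_1}+\partial_{t_2})\,{\sf A}_{ij}{\sf B}_{ij}
=-N{\sf A}_{ij}{\sf B}_{ij}-[{\sf E}_{ki},{\sf A}_{kj}]\,{\sf B}_{ij}
=-{\sf A}_{kk}{\sf B}_{jj}.
\]
By Schur's lemma ${\sf A}_{kk}$ and ${\sf B}_{jj}$ are scalars, equal to $N$ times
the simple loops around the two lobes. The resulting identity is polynomial in
$\lambda$ at each order, so it holds at $\ell=0$. There both simple loops are given
by the Gaussian integral \cite{SK} $w(t)=e^{-t/2}{\sf L}^1_{N-1}(t)/N$, and
\[
(\partial_{t_1}+\partial_{t_2})\W_8^{ML}=-N\,w(t_1)\,w(t_2).
\]
By eq.~(\ref{closed}), $\W_8^{ML}$ is a polynomial times $e^{-(t_1+t_2)/2}$. Thus
\[
\W_8^{ML}=N\int_0^\infty w(t_1+s)\,w(t_2+s)\,ds .
\]
Equation~(\ref{eight}) follows from the addition formula
${\sf L}^1_{N-1}(t+s)=\sum_{k<N}{\sf L}_k(t){\sf L}_{N-1-k}(s)$ and the
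orthonormality of the ${\sf L}_k$ with weight $e^{-s}$.

\end{document}
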